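# Global stability and the sharp counterflow threshold for a rotating vortex array in the three-dimensional HVBK equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional Hall–Vinen–Bekarevich–Khalatnikov (HVBK) equations of superfluid helium, with an inviscid superfluid, a viscous normal fluid, vortex tension and mutual friction. The domain is an infinite channel with periodic cross-section. We determine the nonlinear stability threshold of the uniformly rotating vortex array under an axial counterflow $U$. If $U^2<2\Omega\nu$, where $\Omega$ is the angular velocity and $\nu$ the tension coefficient, every small localized perturbation generates a unique global solution, which decays at the optimal rate $t^{-1/4}$. If $U^2>2\Omega\nu$, the array is nonlinearly unstable.

The proof uses coordinates attached to the vortex lines and has three ingredients. The first is a time-weighted estimate for dissipative matrices, with a constant depending only on their size. The second is a quadratic correction of the line displacement, adapted to the damped slip velocity. The third is the exact balance of total momentum, which controls the horizontal means.

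**2020 Mathematics Subject Classification:** 35Q35; 35B35; 35B40; 76A25.

## 1. Introduction

### 1.1. Models and motivations

Helium II behaves as a mixture of a viscous normal fluid and an inviscid superfluid whose vorticity is carried by quantized lines. On scales larger than the spacing of the lines, the standard model is due to Hall and Vinen [8] and to Bekarevich and Khalatnikov [2]; see also [10]. In a frame rotating with angular velocity $\Omega e_3$, it reads
$$
\left\{\begin{aligned}
&\partial_tv_s+\omega\times v_{sl}+\nabla\pi_s=-F,\\
&\partial_tv_n+v_n\cdot\nabla v_n+2\Omega e_3\times v_n-\mu\Delta v_n+\nabla\pi_n=\gamma F,\\
&\operatorname{div}v_s=\operatorname{div}v_n=0.
\end{aligned}\right.\tag{HVBK}
$$
Here $v_s$ and $v_n$ are the superfluid and normal velocities, and
$$
\omega=2\Omega e_3+\operatorname{curl}v_s,\qquad s=\frac{\omega}{|\omega|},\qquad v_{sl}=v_s+\nu\operatorname{curl}s,
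$$
$$
v_{ns}=v_n-v_{sl},\qquad F=\omega\times(\alpha\,s\times v_{ns}+\alpha'v_{ns}).
$$
The constants $\nu,\mu,\gamma>0$ are the vortex tension coefficient, the normal viscosity and the density ratio $\rho_s/\rho_n$. The mutual friction coefficients are $\alpha>0$ and $\alpha'\in\mathbb R$, and $\Omega>0$. As is customary, the logarithmic dependence of $\nu$ on $|\omega|$ is neglected. We work on $\mathbb T^2\times\mathbb R$, where $\mathbb T^2$ is any flat torus, and the pressures are horizontally periodic.

For each $U\in\mathbb R$, the pair
$$
v_s=Ue_3,\qquad v_n=0\tag{1.1}
$$
is a steady state. It represents an array of straight vortex lines with a counterflow along them. Cheng, Cromar and Donnelly [3] observed that a heat current disturbs such an array. Glaberson, Johnson and Ostermeier [6, 15] explained this by a normal-mode instability, now called the Donnelly–Glaberson instability. Its criterion at a wave vector $\xi$ is
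$$
U^2>(2\Omega+\nu\xi_3^2)\Big(\nu+\frac{2\Omega}{|\xi|^2}\Big).
$$
The infimum of the right-hand side is $2\Omega\nu$; see Sonin [17, Section II.C]. Waves parallel to the axis give the larger value $8\Omega\nu$. The evolution beyond the linear stage has been studied numerically with vortex filaments [18].

Few rigorous results are available for (HVBK). Jayanti and Trivisa [12] proved global regularity in two dimensions, where tension is absent, after adding viscosity to the superfluid. They listed even local well-posedness with an inviscid superfluid as open. In three dimensions, Jayanti [11] constructed local analytic solutions for two inviscid fluids, leaving out the tension term, which was expected to cause ill-posedness. We know of no earlier theorem giving global strong solutions of (HVBK) for an open set of three-dimensional data, or nonlinear stability of (1.1), even for $U=0$.

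*We prove that (HVBK) is globally well-posed near (1.1) in the whole range $U^2<2\Omega\nu$, and that $2\Omega\nu$ is the exact threshold for nonlinear stability.*

### 1.2. Outline of the paper

The theorems are stated in Section 1.3 and the method is described in Section 1.4. Section 2 contains the function spaces and the matrix lemma. Section 3 treats the linearized system. Stability is proved in Section 4 and instability in Section 5.

**Notations.** We choose units in which $2\Omega=\nu=1$, and put $u=v_s-Ue_3$ and $v=v_n$. The third coordinate is $z$. For a vector $y$, we write $y_h$ for its horizontal part and $y^\perp=e_3\times y$. Subscripts $t,z$ denote derivatives, and $\mathbb P$ is the Leray projector. The mean of $f$ over $\mathbb T^2$ is $\bar f(z)$, and $f^{\ne}=f-\bar f$. We set $\langle t\rangle=1+|t|$ and
$$
\|f\|_{H^k_{\rm ul}}=\sup_{n\in\mathbb Z}\|f\|_{H^k(\mathbb T^2\times[n,n+1])},\qquad
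\|f\|_{\ell^1H^k}=\sum_{n\in\mathbb Z}\|f\|_{H^k(\mathbb T^2\times[n,n+1])}.
$$
The space $\ell^1C^k$ is defined in the same way. An integer $m\ge4$ is fixed. Constants may depend on $m$, the torus, $U$ and the physical parameters, but never on time.

### 1.3. Main results

A *strong solution* on $[0,T]$ is a solution of (HVBK) such that $\inf\omega_3>0$ and
$$
u,\ s-e_3\in C_tH^m,\qquad (s\cdot\nabla)s\in L^2_tH^m,\qquad v\in C_tH^{m-1}\cap L^2_tH^m\cap H^1_tH^{m-2}.
$$

**Theorem 1.1.** *Let $|U|<1$, that is, $U^2<2\Omega\nu$. There exist $\varepsilon_0,C>0$ with the following property. If $u_0,v_0$ are divergence-free and*
$$
\varepsilon:=\|(u_0,v_0)\|_{\ell^1H^{m+3}}\le\varepsilon_0,
$$
*then (HVBK) has a unique global strong solution with these data. For all $t\ge0$,*
$$
\|(u,s-e_3)(t)\|_{H^m}^2+\|v(t)\|_{H^{m-1}}^2+\int_t^\infty\big(\|s\times v_{ns}\|_{H^m}^2+\|\nabla v\|_{H^{m-1}}^2\big)\,dt'\le C\varepsilon^2\langle t\rangle^{-1/2}.\tag{1.2}
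$$
*If some initial vortex line has different horizontal limits as $z\to\pm\infty$, then there is $c_0>0$, depending on the data, such that*
$$
\|\omega_h(t)\|_{L^2}\ge c_0\langle t\rangle^{-1/4}.\tag{1.3}
$$

**Remark 1.1.** To first order in the data, the shift of a line between its two ends is $-\nabla_h^\perp\int_{\mathbb R}u_{0,3}\,dz$. There are therefore arbitrarily small data satisfying (1.3), and the rate in (1.2) is optimal.

Above the threshold, the array is unstable in the kinetic energy norm.

**Theorem 1.2.** *Let $|U|>1$. There exist divergence-free Schwartz fields $u^*,v^*$ and constants $\delta_0,C>0$ such that, for all small $\varepsilon>0$, the data $\varepsilon(u^*,v^*)$ generate a unique strong solution on an interval $[0,T_\varepsilon]$, with*
$$
T_\varepsilon\le C|\log\varepsilon|,\qquad \|(u,v)(T_\varepsilon)\|_{L^2}\ge\delta_0.
$$

**Remark 1.2.** The threshold is independent of the torus and of $\mu,\gamma,\alpha,\alpha'$. We do not treat the endpoint $|U|=1$, channels with walls, or the whole space.

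### 1.4. Difficulties and strategies

We describe the vortex lines as graphs $z\mapsto a+\eta(t,a,z)$, with labels $a\in\mathbb T^2$. Coordinates adapted to field lines were used for non-resistive MHD in [14, 1]. Here they turn the combined effect of tension and friction into a diffusion in $z$.

The first difficulty is that there is no smoothing across the lines, and the damping rate can be as small as $\xi_3^2$ at every horizontal frequency. Moreover, $\eta$ generally has different limits as $z\to\pm\infty$, and these persist. The nonlinear terms thus have coefficients that do not decay. We need linear estimates that lose neither derivatives nor decay, and we obtain them from Lemma 2.3.

The second difficulty comes from the counterflow. The fields $u_h$ and $U\eta_z$ each decay too slowly to be multiplied by such coefficients. Only the slip velocity across the lines, which plays the role of an effective flux, is sufficiently damped. We replace $\eta$ by an auxiliary unknown $\zeta=\eta+Q(\eta)$, with $Q$ quadratic. It is chosen so that the true slip velocity agrees with the linear one computed from $\zeta$, up to fast-decaying errors. Damped effective unknowns come from the theory of partially dissipative systems [4]. Their use together with auxiliary unknowns in the presence of non-decaying coefficients appears in [5]. Quadratic changes of unknown are the normal form device of [16].

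The third difficulty concerns the horizontal means, for which friction does not damp the total momentum. We choose the normal velocity unknown so that the source in the mean momentum equation is exactly a $z$-derivative.

## 2. Functional framework and tools

Fix $T\in(0,\infty]$. Let $I_0=[0,1]$ and $I_j=[2^{j-1},2^j]$ for $j\ge1$, all intersected with $[0,T]$. Define
$$
\|f\|_{\mathsf B^k}=\sup_t\|f\|_{H^k_{\rm ul}},\qquad
\|f\|_{\mathsf E^k}=\sup_t\langle t\rangle^{1/4}\|f\|_{H^k},\qquad
\|f\|_{\mathsf D^k}=\sup_j2^{j/4}\|f\|_{L^2(I_j;H^k)},
$$
$$
\|f\|_{\mathsf S^k}=\|f\|_{\mathsf E^k}+\|f_z\|_{\mathsf D^k},\qquad
\|f\|_{\mathsf C^k}=\|f\|_{\mathsf B^k}+\|f_z\|_{\mathsf S^k}.
$$
Elements of $\mathsf B^k$ and $\mathsf E^k$ are required to be continuous in time. Damped quantities will lie in $\mathsf D^k$, slowly decaying ones in $\mathsf S^k$, and coefficients in $\mathsf C^k$. Note that $\mathsf E^k\subset\mathsf B^k$.

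**Lemma 2.1.** *Let $k\ge2$ and $0\le l\le k$. Then $\mathsf B^k$ and $\mathsf C^k$ are algebras, and*
$$
\mathsf B^k\cdot\mathsf D^l\subset\mathsf D^l,\qquad
\mathsf B^k\cdot\mathsf E^l\subset\mathsf E^l,\qquad
\mathsf S^k\cdot\mathsf S^k\subset\mathsf S^k\cap\mathsf D^k,\qquad
\mathsf C^k\cdot\mathsf S^k\subset\mathsf S^k,
$$
*with bounds independent of $T$.*

*Proof.* The Sobolev product law on unit slabs shows that $H^k_{\rm ul}$ is an algebra and that $\|fg\|_{H^l}\lesssim\|f\|_{H^k_{\rm ul}}\|g\|_{H^l}$. Agmon's inequality in $z$ gives $\|g\|_{H^k_{\rm ul}}^2\lesssim\|g\|_{H^k}\|g_z\|_{H^k}$. Hence, for $f,g$ of norm one in $\mathsf S^k$,
$$
\int_{I_j}\|fg\|_{H^k}^2\,dt\lesssim2^{-3j/4}\int_{I_j}\|g_z\|_{H^k}\,dt\lesssim2^{-j/2}.
$$
The remaining assertions follow from the Leibniz rule. ∎

The next lemma bounds a quantity whose time derivative is not integrable.

**Lemma 2.2.** *We have*
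$$
\|f(t)-f(0)\|_{H^k}\lesssim\langle t\rangle^{1/4}\|f_t\|_{\mathsf D^k},\qquad
\|f\|_{\mathsf B^k}\lesssim\|f(0)\|_{H^k_{\rm ul}}+\|f_t\|_{\mathsf D^k}+\|f_z\|_{\mathsf E^k}.
$$

*Proof.* The first bound follows from the Cauchy–Schwarz inequality on each $I_j$. Next, compare each derivative of $f(t)$ of order at most $k$, in $L^2(\mathbb T^2)$, with its average over $[z,z+R]$. For $R\ge1$ this gives
$$
\|f(t)\|_{H^k_{\rm ul}}\lesssim\|f(0)\|_{H^k_{\rm ul}}+R^{-1/2}\|f(t)-f(0)\|_{H^k}+R^{1/2}\|f_z(t)\|_{H^k}.
$$
Take $R=\langle t\rangle^{1/2}$. ∎

The main linear tool needs no information on eigenvectors. Like the Kreiss matrix theorem [13], it rests on unitary triangularization.

**Lemma 2.3.** *Let $\mathbb A$ act on a Hermitian space of dimension $n$, with $D(Z):=-\operatorname{Re}\langle\mathbb AZ,Z\rangle\ge0$. Let $Z'=\mathbb AZ+S$ and $Z(0)=0$, and assume that*
$$
|\langle S(t),y\rangle|\le\varphi(t)D(y)^{1/2}\quad\text{for all }y.\tag{2.1}
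$$
*If $\varphi$ is supported in $I_k$, then for $j\ge k$,*
$$
\sup_{I_j}|Z|+\|D(Z)^{1/2}\|_{L^2(I_j)}\le C_n2^{-(j-k)/3}\|\varphi\|_{L^2(I_k)}.
$$

*Proof.* Choose an orthonormal basis in which $\mathbb A=(a_{ii'})$ is upper triangular, and put $d_i=-\operatorname{Re}a_{ii}\ge0$. Since $-(\mathbb A+\mathbb A^*)$ is nonnegative, $|a_{ii'}|\le2\sqrt{d_id_{i'}}$ for $i<i'$. By (2.1), $|S_i|\le\sqrt{d_i}\,\varphi$. With $y_i=\sqrt{d_i}\,|Z_i|$, we thus have $D(Z)^{1/2}\le\sum_i y_i$ and
$$
|Z_i(t)|\le\int_0^t\sqrt{d_i}\,e^{-d_i(t-t')}\Big(\varphi+2\sum_{i'>i}y_{i'}\Big)(t')\,dt'.
$$
Set $N_i(j)=\sup_{I_j}|Z_i|+\|y_i\|_{L^2(I_j)}$. We claim that
$$
N_i(j)\lesssim\sum_{l=k}^j2^{-(j-l)/2}\Big(\|\varphi\|_{L^2(I_l)}+\sum_{i'>i}N_{i'}(l)\Big).
$$
For the contribution of $t'\in I_l$ with $l\ge j-1$, use $\|\sqrt d\,e^{-dt}\|_{L^2(\mathbb R_+)}\le1$ and $\|de^{-dt}\|_{L^1(\mathbb R_+)}\le1$. For $l\le j-2$ we have $t-t'\ge2^{j-2}$, so that
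$$
\sqrt d\,e^{-d(t-t')}\lesssim2^{-j/2},\qquad de^{-d(t-t')}\lesssim2^{-j},
$$
uniformly in $d\ge0$. The Cauchy–Schwarz inequality on $I_l$ then proves the claim. Downward induction on $i$ gives $N_i(j)\le C_n2^{-(j-k)/3}\|\varphi\|_{L^2(I_k)}$. ∎

In the following corollary, the $\mathsf E^k$ and $\mathsf D^k$ norms of functions of $(t,\xi)$ are understood through Plancherel's theorem.

**Corollary 2.4.** *Suppose that $Z'=\mathbb A(\xi)Z+S$ in a space of fixed dimension, whose Hermitian norm may depend on $\xi$. Assume (2.1) and $D(y)\ge c\,\xi_3^2|y|^2$ with $c>0$. Then*
$$
\big\||Z|\big\|_{\mathsf E^k}+\big\|D(Z)^{1/2}+|\xi_3||Z|\big\|_{\mathsf D^k}
\lesssim\big\|\langle\xi\rangle^k|Z(0)|\big\|_{(L^2\cap L^\infty)_{\xi_3}\ell^2_{\xi_h}}+\|\varphi\|_{\mathsf D^k}.
$$

*Proof.* The free solution satisfies $|Z(t)|\le e^{-c\xi_3^2t}|Z(0)|$ and $\int_t^\infty D(Z)\le|Z(t)|^2/2$. Integration in $\xi$ gives its contribution. For the forced solution, split $S=\sum_l\mathbf 1_{I_l}S$, apply Lemma 2.3 to each piece, and take the weighted $L^2_\xi$ norm. Conclude with $\sum_{l\le j}2^{-(j-l)/3}2^{-l/4}\lesssim2^{-j/4}$. ∎

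## 3. Analysis of the linearized system

Set $\mathcal G(d,b)=\Delta^{-1}(\nabla d-\operatorname{curl}b)^{\ne}$. This operator gains one derivative, and every $y\in H^1$ satisfies
$$
y=\bar y+\mathcal G(\operatorname{div}y,\operatorname{curl}y).\tag{3.1}
$$
For a horizontal field $\zeta$ and a divergence-free field $V$, define
$$
\mathcal U\zeta=-\bar\zeta^\perp+\mathcal G\big(0,(\zeta_z,-\operatorname{div}\zeta)\big),\qquad
L\zeta=(\mathcal U\zeta)^\perp-U\zeta_z^\perp-\zeta_{zz},
$$
$$
W=V_h+(L\zeta)^\perp=V_h-(\mathcal U\zeta)_h+U\zeta_z-\zeta_{zz}^\perp.\tag{3.2}
$$
Thus $\mathcal U\zeta$ is the linearized superfluid velocity, equal to $-\mathbb P\zeta^\perp$ when $\zeta\in L^2$, and $W$ is the linearized slip velocity. The linear problem for $Z=(\zeta,V)$ is
$$
\left\{\begin{aligned}
&\zeta_t=V_h-(1-\alpha')W+\alpha W^\perp+f,\\
&\mathbb PR_0=g,\qquad R_0:=V_t+V^\perp-\mu\Delta V-\gamma(\zeta_t-V_h+W)^\perp.
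\end{aligned}\right.\tag{3.3}
$$
Here $f$ is horizontal, $g$ is divergence-free, and $\bar g=\partial_zG$ for a horizontal field $G(t,z)$. We use the Banach spaces defined by
$$
\|\zeta\|_{\mathsf H}=\|\zeta\|_{\mathsf B^m}+\|\zeta_z\|_{\mathsf S^m}+\|\zeta_t^{\ne}\|_{\mathsf D^m},\qquad
\|V\|_{\mathsf V}=\|V\|_{\mathsf E^{m-1}}+\|\nabla V\|_{\mathsf D^{m-1}}+\|V_t+V^\perp\|_{\mathsf D^{m-2}},
$$
$$
\|Z\|_{X_T}=\|\zeta\|_{\mathsf H}+\|\operatorname{div}\zeta\|_{\mathsf S^{m-1}}+\|\bar\zeta\|_{\mathsf S^m}+\|V\|_{\mathsf V}+\|(\zeta_t-V_h,W)\|_{\mathsf D^m},
$$
$$
\|(f,g)\|_{Y_T}=\|f\|_{\mathsf D^m}+\|g^{\ne}\|_{\mathsf D^{m-2}}+\|G\|_{\mathsf D^{m-1}}.
$$
The $X_T$ norm controls $\mathcal U\zeta$ in $\mathsf S^m$ and $V^{\ne}$ in $\mathsf D^m$. Since $\bar V_3=0$, it also controls $V_3$ in $\mathsf D^m$.

As $\zeta$ need not belong to $L^2$, we define $\hat\zeta=\widehat{\zeta_z}/(i\xi_3)$ for $\xi_3\ne0$. The usual formulas for the transforms of $\operatorname{div}\zeta$, $\bar\zeta$ and $\zeta_t$ then hold almost everywhere, as one sees by differentiating in $z$. Let $L_0$ be the operator $L$ for $U=0$. At a fixed time, put
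$$
|Z|_\xi^2=\langle\xi\rangle^{2m}\langle L_0\hat\zeta,\hat\zeta\rangle+\langle\xi\rangle^{2m-2}|\hat V|^2,\qquad
[Z]_r=\big\||Z|_\xi\big\|_{L^r_{\xi_3}\ell^2_{\xi_h}},\qquad
\|Z\|_\circ=\|\zeta\|_{H^m_{\rm ul}}+[Z]_2.
$$
We have
$$
\langle L_0\hat\zeta,\hat\zeta\rangle=|\widehat{\mathcal U\zeta}|^2+|\xi_3\hat\zeta|^2\sim|\xi_3\hat\zeta|^2+\langle\xi\rangle^{-2}|\xi_h\cdot\hat\zeta|^2+\mathbf 1_{\xi_h=0}|\hat\zeta|^2.\tag{3.4}
$$

**Proposition 3.1.** *(i) Let $|U|<1$ and $T\le\infty$. Whenever the right-hand side below is finite, (3.3) has a unique solution in $X_T$ with $Z(0)=Z_0$, and*
$$
\|Z\|_{X_T}\lesssim\|Z_0\|_\circ+[Z_0]_\infty+\|(f,g)\|_{Y_T}.
$$
*(ii) For arbitrary $U$ and $T\le1$, the same holds without $[Z_0]_\infty$. If $f=g=0$, then also*
$$
|Z(1)|_\xi\lesssim|Z_0|_\xi\ \text{ uniformly in }\xi,\qquad\|\zeta(1)-\zeta_0\|_{H^m}\lesssim[Z_0]_2.\tag{3.5}
$$

For each $\xi$ with $\xi_3\neq0$, (3.3) is an ordinary differential equation on the four-dimensional space $\mathbb C^2\times\{\hat V:\xi\cdot\hat V=0\}$. We denote its matrix by $\mathbb A(\xi)$. Uniqueness follows at once. For existence, we solve this equation and set $\zeta=\zeta_0+\int_0^t\mathcal F^{-1}\hat\zeta_t$, which is justified by the estimates below. We omit hats in Sections 3.1–3.3.

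### 3.1. The coupled estimate

Let $|U|<1$. Take $e=\xi_h/|\xi_h|$, or any horizontal unit vector if $\xi_h=0$. In the basis $(e,e^\perp)$,
$$
L=\begin{pmatrix}1+\xi_3^2&iU\xi_3\\-iU\xi_3&\xi_3^2(1+|\xi|^{-2})\end{pmatrix}.\tag{3.6}
$$
Since $2|\xi_3||\zeta_1||\zeta_2|\le|\zeta_1|^2+\xi_3^2|\zeta_2|^2$, we get
$$
(1-|U|)L_0\le L\le2L_0,\qquad L_0\ge\xi_3^2(1+|\xi|^{-2}).\tag{3.7}
$$
We use the Hermitian form $E=|V|^2+\gamma\langle L\zeta,\zeta\rangle$. Put $N=\zeta_t-V_h+W=\alpha'W+\alpha W^\perp+f$. Since $L\zeta=(V_h-W)^\perp$ and $\perp$ is skew-adjoint,
$$
\operatorname{Re}\langle\zeta_t,L\zeta\rangle=-\operatorname{Re}\langle N^\perp,V_h-W\rangle.
$$
Adding the energy identity for $V$, we obtain
$$
\tfrac12E'+D=\operatorname{Re}\big(\langle g,V\rangle+\gamma\langle f^\perp,W\rangle\big),\qquad D=\mu|\xi|^2|V|^2+\gamma\alpha|W|^2.\tag{3.8}
$$
The source vector is $(f,g+\gamma\mathbb Pf^\perp)$. Its $E$-product with an arbitrary state $(\zeta,V)$ equals $\langle g,V\rangle+\gamma\langle f^\perp,W\rangle$. Hence (2.1) holds with
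$$
\varphi=C(|f|+|g|/|\xi|),\qquad\|\varphi\|_{\mathsf D^{m-1}}\lesssim\|(f,g)\|_{Y_T}.
$$
By (3.7),
$$
\xi_3^2\langle L\zeta,\zeta\rangle\lesssim\frac{|\xi|^2}{1+|\xi|^2}|L\zeta|^2\lesssim|\xi|^2|V|^2+|W|^2,
$$
so $D\gtrsim\xi_3^2E$. Corollary 2.4 with $k=m-1$ now bounds $V$ in $\mathsf E^{m-1}$, the pair $(\nabla V,W)$ in $\mathsf D^{m-1}$, and $L_0^{1/2}\zeta$ in $\mathsf S^{m-1}$.

### 3.2. Recovering one derivative and the remaining norms

On $\{|\xi|\le1\}$ all Sobolev weights are equivalent. On $\{|\xi|\ge1\}$ we have just bounded $V$ in $\mathsf D^m$. There we write the first equation as
$$
\zeta_t=-(1-\alpha')(L\zeta)^\perp-\alpha L\zeta+f_1,\qquad f_1=f+\alpha'V_h+\alpha V^\perp.
$$
For the form $\langle L\zeta,\zeta\rangle$, the dissipation is $\alpha|L\zeta|^2\gtrsim\xi_3^2\langle L\zeta,\zeta\rangle$, and (2.1) holds with $\varphi=\alpha^{-1/2}|f_1|$. Apply Corollary 2.4 with $k=m$. Combining the two regions, we bound $L_0^{1/2}\zeta$ in $\mathsf S^m$ and $W$ in $\mathsf D^m$.

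By (3.4), this gives the required norms of $\zeta_z$, $\operatorname{div}\zeta$ and $\bar\zeta$. The first equation bounds $\zeta_t-V_h$, and hence $\zeta_t^{\ne}$, in $\mathsf D^m$. The second bounds $V_t+V^\perp$ in $\mathsf D^{m-2}$, because $(I-\mathbb P)V^\perp$ involves only $V^{\ne}$. Lemma 2.2 applied to $\zeta^{\ne}$ gives the $\mathsf B^m$ bound. Continuity in time follows by dominated convergence in $\xi$. This proves (i).

### 3.3. Arbitrary counterflow on a unit time interval

Regard (3.3) as the system for $U=0$ with the additional sources $-(1-\alpha')U\zeta_z+\alpha U\zeta_z^\perp$ and $\gamma U\mathbb P\zeta_z^\perp$. In both preceding arguments they increase $\varphi$ by at most
$$
C|\xi_3|(1+|\xi|^{-1})|\zeta|\lesssim\langle L_0\zeta,\zeta\rangle^{1/2}.
$$
In place of Corollary 2.4, use the energy inequality $\frac12E'+D\le\varphi D^{1/2}$ and Grönwall's lemma at each $\xi$. This yields the same bounds on $[0,1]$, pointwise in $\xi$, in terms of $|Z_0|_\xi$ and the sources. Assertion (ii) follows. ∎

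## 4. Global well-posedness for the nonlinear problem

### 4.1. Vortex-line coordinates

For a horizontal displacement $\eta$, set
$$
\Phi(t,a,z)=(a+\eta,z),\qquad p=\eta_z,\qquad\tau=(p,1),\qquad J=\det\nabla\Phi,\qquad\Pi y=y_h-y_3p.
$$
Thus $\Pi$ projects along $\tau$ onto the horizontal plane. We link $\eta$ to the superfluid velocity by
$$
\omega\circ\Phi=\tau/J,\qquad\overline{J\,u\circ\Phi}=-\bar\eta^\perp.\tag{4.1}
$$
Note that $\overline{J\,y\circ\Phi}$ is the Eulerian horizontal mean of $y$.

The superfluid equation is
$$
u_t+\omega\times v_L+\nabla\pi_s=0,\qquad v_L=v-(1-\alpha')v_{ns}+\alpha s\times v_{ns}.\tag{4.2}
$$
We move the lines according to
$$
\eta_t=\Pi(v_L\circ\Phi).\tag{4.3}
$$
The first relation in (4.1) is Cauchy's formula for the curl of (4.2), since the component of $v_L$ along $\omega$ is immaterial. The time derivative of the second relation is the horizontal part of the mean of (4.2), since $(\tau\times\eta_t)_h=\eta_t^\perp$. A field whose curl and mean horizontal part vanish is a gradient. Therefore (4.1) and (4.3) imply (4.2). Conversely, (4.2) propagates (4.1) along the flow of $v_{L,h}-v_{L,3}\,\omega_h/\omega_3$.

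From now on we omit composition with $\Phi$. Eulerian derivatives are written $\nabla_\Phi=A\nabla$, where $A=(\nabla\Phi)^{-T}$. Let
$$
q=\Pi v_s=u_h-(U+u_3)p,\qquad w=\Pi v_{ns}.
$$
The part of $\operatorname{curl}_\Phi s$ orthogonal to $s$ is $s\times(s\cdot\nabla_\Phi)s=|\tau|^{-3}\tau\times p_z$. Hence
$$
w=\Pi v-q-|\tau|^{-3}\Pi(\tau\times p_z),\tag{4.4}
$$
and (4.3) becomes
$$
\eta_t=\Pi v-(1-\alpha')w+\alpha|\tau|^{-1}\Pi(\tau\times w).\tag{4.5}
$$

### 4.2. Reduction to the linearized system

Consider maps defined on a small ball of $X_T$. We write $O_2(\mathsf X)$ for a map $\mathcal N$ into a space $\mathsf X$ such that $\mathcal N(0)=0$ and
$$
\|\mathcal N(Z)-\mathcal N(Z')\|_{\mathsf X}\lesssim(\|Z\|_{X_T}+\|Z'\|_{X_T})\|Z-Z'\|_{X_T}.
$$
A bounded bilinear expression in two Lipschitz maps vanishing at $0$ has this property. Power series in the algebras of Lemma 2.1 and Neumann series preserve Lipschitz dependence. It is therefore enough to identify the space of each factor below.

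**Proposition 4.1.** *Let $U\in\mathbb R$. There is $\rho>0$, independent of $T$, with the following property. Every $Z$ with $\|Z\|_{X_T}\le\rho$ determines $(\eta,u,v)$ satisfying (4.1) and $\operatorname{div}_\Phi u=\operatorname{div}_\Phi v=0$, with*
$$
\eta=\zeta+O_2(\mathsf H),\quad u=\mathcal U\zeta+O_2(\mathsf S^m),\quad v=V+O_2(\mathsf V\cap\mathsf D^m),\quad w=W+O_2(\mathsf D^m).\tag{4.6}
$$
*There is also a map $(f,g)=O_2(Y_T)$ such that $Z$ solves (3.3) with these sources if and only if (4.3) and (HVBK) hold.*

*Proof.* We write
$$
\{y,y'\}=\partial_1y\,\partial_2y'-\partial_2y\,\partial_1y',\qquad[y,y']=\{y_1,y_1'\}+\{y_2,y_2'\}
$$
for scalar and horizontal fields respectively. These expressions have zero mean.

**Step 1: The displacement.** Let $\chi=(1-\partial_z^2)^{-1}$ and $K=\nabla_a\Delta_a^{-1}\chi$. Define
$$
\theta=\{\eta_1,\eta_2\},\qquad\beta=\theta+U[p,\eta],\qquad Q(\eta)=K\beta.
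$$
The operators $\chi$, $\partial_z\chi$ and $\partial_z^2\chi$ are convolutions in $z$ with finite measures. Thus $K$ and $\partial_zK$ gain one derivative on functions of zero mean, in both $H^k$ and $H^k_{\rm ul}$.

For $\eta\in\mathsf H$ we have $\nabla\eta\in\mathsf C^{m-1}$. Lemma 2.1 gives $\theta\in\mathsf C^{m-1}$ and $[p,\eta]\in\mathsf S^{m-1}$. Moreover,
$$
\beta_t=\theta_t+2U[p,\eta_t]+U\partial_z[\eta_t,\eta]\in\mathsf D^{m-1}+\partial_z\mathsf D^{m-1}.
$$
Hence $Q$ is a bounded quadratic map on $\mathsf H$. We let $\eta$ be the unique small solution of
$$
\eta+Q(\eta)=\zeta.
$$
Then $\eta=\zeta+O_2(\mathsf H)$, and
$$
\bar\eta=\bar\zeta,\qquad\operatorname{curl}_a\eta=\operatorname{curl}_a\zeta,\qquad\operatorname{div}\eta+\chi\beta=\operatorname{div}\zeta.\tag{4.7}
$$
In particular $\eta_t-V_h\in\mathsf D^m$ and $\nabla\eta_t\in\mathsf D^{m-1}$. Both $A-I$ and $J-1$ are small in $\mathsf C^{m-1}$. Thus $\Phi$ is a diffeomorphism, and composition with $\Phi^{\pm1}$ is uniformly bounded and strongly continuous on $H^l$ for $0\le l\le m$.

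Since $J=1+\operatorname{div}\eta+\theta$ and $1-\chi=-\chi\partial_z^2$, we have
$$
J-1=\operatorname{div}\zeta-\chi\partial_z^2\theta-U\chi[p,\eta]=\operatorname{div}\zeta+O_2(\mathsf S^{m-1}),\tag{4.8}
$$
$$
(1-\chi)\beta=-\chi\partial_z^2\theta-U(\chi\partial_z)\partial_z[p,\eta]=O_2(\mathsf D^{m-1}).\tag{4.9}
$$

**Step 2: The superfluid velocity.** The field $b=\tau/J-e_3$ is divergence-free in Eulerian variables, belongs to $H^{m-1}$, and has Eulerian mean $(\bar\eta_z,0)$. So exactly one divergence-free $u(t)\in H^m$ satisfies (4.1). Applying (3.1) in the variables $(a,z)$ gives
$$
u=\mathcal U\zeta+\mathcal G\big(0,b-(\zeta_z,-\operatorname{div}\zeta)\big)+\mathcal T_1u,
$$
where
$$
\mathcal T_1u=\mathcal G\big((\operatorname{div}-\operatorname{div}_\Phi)u,(\operatorname{curl}-\operatorname{curl}_\Phi)u\big)+\overline{(1-J)u}.
$$
By (4.8), $b-(\zeta_z,-\operatorname{div}\zeta)=O_2(\mathsf S^{m-1})$.

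The operator $\mathcal T_1$ has norm $O(\|Z\|_{X_T})$ on $\mathsf S^m$. For its first term, use $\mathsf C^{m-1}\cdot\mathsf S^{m-1}\subset\mathsf S^{m-1}$. The second term depends only on $z$, and both $(1-J)u$ and its $z$-derivative lie in $\mathsf S^{m-1}$. The same smallness holds on $H^m$ at each fixed time, so $u$ is given by the Neumann series. Hence $u=\mathcal U\zeta+O_2(\mathsf S^m)$.

**Step 3: The velocity across the lines.** Put $q_0=(\mathcal U\zeta)_h-U\zeta_z$ and $r=q-q_0$. The key claim is
$$
r=O_2(\mathsf D^m).\tag{4.10}
$$
Step 2 gives $r=O_2(\mathsf S^m)$, and thus $r_z=O_2(\mathsf D^m)$. Also,
$$
\bar r=\overline{(1-J)u_h}-\overline{u_3p}=O_2(\mathsf D^{m-1}).
$$
It remains to estimate $\nabla_ar$ in $\mathsf D^{m-1}$.

The third component of $\operatorname{curl}_\Phi u=b$ reads $\operatorname{curl}_au_h+[u_h,\eta]=1-J$. Substitute $u_h=q+Up+u_3p$ and use (4.7):
$$
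\operatorname{curl}_aq+[q,\eta]=-\operatorname{div}\zeta-U\operatorname{curl}_a\zeta_z-(1-\chi)\beta-\operatorname{curl}_a(u_3p)-[u_3p,\eta].
$$
The first two terms on the right sum to $\operatorname{curl}_aq_0$. The others are $O_2(\mathsf D^{m-1})$, by (4.9) and because $u_3p=O_2(\mathsf D^m)$.

Next, $v_s=q+(U+u_3)J\omega$, so incompressibility gives
$$
\operatorname{div}_aq+[q^\perp,\eta]=-\partial_z\big(J(U+u_3)\big).
$$
By (4.8) and Step 2,
$$
J(U+u_3)=U+U\operatorname{div}\zeta+(\mathcal U\zeta)_3+O_2(\mathsf S^{m-1}).
$$
Since $\operatorname{div}_aq_0=-\partial_z\big(U\operatorname{div}\zeta+(\mathcal U\zeta)_3\big)$, it follows that
$$
\operatorname{div}_aq+[q^\perp,\eta]=\operatorname{div}_aq_0+O_2(\mathsf D^{m-1}).
$$
Finally, $q_0=V_h-W-\zeta_{zz}^\perp$, so $\nabla_aq_0\in\mathsf D^{m-1}$. We arrive at
$$
\operatorname{curl}_ar+[r,\eta]=O_2(\mathsf D^{m-1}),\qquad\operatorname{div}_ar+[r^\perp,\eta]=O_2(\mathsf D^{m-1}).
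$$
Horizontal Riesz transforms recover $\nabla_ar$ from its curl and divergence. The two brackets are small operators acting on $\nabla_ar$, both in $H^{m-1}$ at fixed time and in $\mathsf D^{m-1}$. A Neumann series proves (4.10).

**Step 4: The normal velocity and the line equation.** Define $v$ by $v=V+\mathcal T_2v$, where
$$
\mathcal T_2v=\nabla\Delta^{-1}(\operatorname{div}v-J\operatorname{div}_\Phi v)^{\ne}+\overline{(1-J)v}.
$$
We check that $\mathcal T_2:\mathsf V\to\mathsf V\cap\mathsf D^m$ has norm $O(\|Z\|_{X_T})$. The scalar in parentheses is $(I-JA):\nabla v$, which lies in $\mathsf E^{m-2}\cap\mathsf D^{m-1}$. Its time derivative lies in $\mathsf D^{m-3}$, because
$$
(JA)_t\in\mathsf D^{m-1},\qquad\nabla v\in\mathsf B^{m-2},\qquad\nabla v_t=\nabla(v_t+v^\perp)-\nabla v^\perp\in\mathsf D^{m-3}.
$$
For the mean term, $(1-J)v\in\mathsf S^{m-1}\cap\mathsf D^{m-1}$, and
$$
\partial_t\big((1-J)v\big)+(1-J)v^\perp=-J_tv+(1-J)(v_t+v^\perp)\in\mathsf D^{m-2}.
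$$
This proves the bound on $\mathcal T_2$, and so the assertion for $v$ in (4.6).

By construction, $\overline{Jv}=\bar V$ and $(J\operatorname{div}_\Phi v)^{\ne}=(\operatorname{div}V)^{\ne}$. Since $\overline{J\operatorname{div}_\Phi v}=\partial_z\overline{Jv_3}$, we conclude that
$$
J\operatorname{div}_\Phi v=\operatorname{div}V.\tag{4.11}
$$
In particular $\operatorname{div}_\Phi v=0$.

We have $v_3,p_z\in\mathsf D^m$ and $p\in\mathsf B^m$. Hence (4.4) and (4.10) give $w=W+O_2(\mathsf D^m)$. Equation (4.5) is then equivalent to the first equation of (3.3), with
$$
f=\partial_tQ(\eta)+(\Pi v-V_h)-(1-\alpha')(w-W)+\alpha\big(|\tau|^{-1}\Pi(\tau\times w)-W^\perp\big)=O_2(\mathsf D^m).
$$

**Step 5: The momentum equation.** When (4.3) holds, $F=J^{-1}\tau\times(\eta_t-v_{sl})$. The normal fluid equation then says that
$$
R:=v_t+(v-\eta_t)\cdot\nabla_\Phi v+v^\perp-\mu\Delta_\Phi v-\gamma J^{-1}\tau\times(\eta_t-\Pi v+w)
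$$
is an Eulerian gradient. This is equivalent to
$$
\mathbb P(\nabla\Phi^TR)^{\ne}=0,\qquad\overline{JR_h}=0.\tag{4.12}
$$
Indeed, the first condition means that $R=\nabla_\Phi\pi+Ak$ with $k=k(t,z)$ horizontal. Then $\overline{JR_h}=\overline{\operatorname{cof}(I+\nabla_a\eta)}\,k=k$.

We have $v-\eta_t\in\mathsf D^m$ and $R_0\in\mathsf D^{m-2}$. By (4.6) and Lemma 2.1,
$$
\nabla\Phi^TR=R_0+O_2(\mathsf D^{m-2}).
$$
For the mean we use the Eulerian identity
$$
\omega\times v_{sl}=U\omega\times e_3+u^\perp+\operatorname{div}(u\otimes u)-\tfrac12\nabla|u|^2-(\omega\cdot\nabla)s.
$$
Together with (4.1), it gives
$$
\overline{(\tau\times v_{sl})_h}=L\bar\zeta+\partial_z\overline{Ju_3u_h+p-p/|\tau|}.
$$
Since $\overline{Jv}=\bar V$, $(\tau\times\eta_t)_h=\eta_t^\perp$ and $(\zeta_t-V_h+W)^\perp=\zeta_t^\perp-L\zeta$, we obtain the exact formula
$$
\overline{JR_h}=\bar R_0-\partial_zG,\qquad G=-\overline{Jv_3v_h}-\gamma\,\overline{Ju_3u_h+p-p/|\tau|}.
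$$
Lemma 2.1 gives $G=O_2(\mathsf D^{m-1})$. Thus (4.12) is the second equation of (3.3) with
$$
g=\mathbb P(R_0-\nabla\Phi^TR)^{\ne}+\partial_zG.
$$
This completes the proof. ∎

The equations defining $\eta,u,v$ are also uniquely solvable near zero at each fixed time, in the spaces $\{\eta\in H^m_{\rm ul}:\eta_z\in H^m\}$, $H^m$ and $H^{m-1}$. Hence $(\eta,u,v)(t)$ depends only on $Z(t)$.

### 4.3. Proof of Theorem 1.1

**Step 1: Initial data.** By Sobolev embedding, $\omega_0-e_3=O(\varepsilon)$ in $\ell^1C^m$. Solve
$$
\partial_z\eta_0=\frac{\omega_{0,h}}{\omega_{0,3}}(a+\eta_0,z),\qquad\eta_0(a,-\infty)=0.\tag{4.13}
$$
Differentiation and Grönwall's lemma give $\|\eta_0\|_{C^m}+\|\partial_z\eta_0\|_{\ell^1C^m}\lesssim\varepsilon$.

Since $\operatorname{div}\omega_0=0$, the product $J_0\,\omega_{0,3}\circ\Phi_0$ is independent of $z$, hence equal to $1$. It follows that $\partial_z\bar\eta_0$ is the Eulerian mean of $\omega_{0,h}$, which is the $z$-derivative of the Eulerian mean of $u_0^\perp$. Thus (4.1) holds initially. In particular, $J_0-1$ and $\bar\eta_0$ are $O(\varepsilon)$ in $\ell^1C^m$.

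Set
$$
Z_0=\big(\eta_0+Q(\eta_0),\,(I-\mathcal T_2)(v_0\circ\Phi_0)\big).
$$
Its second component is divergence-free by (4.11). For $y\in\ell^1H^k$, the function $\sum_{\xi_h}\langle\xi\rangle^{2k}|\hat y|^2$ is bounded in $L^1_{\xi_3}\cap L^\infty_{\xi_3}$ by $C\|y\|_{\ell^1H^k}^2$. Apply this to the terms in
$$
\partial_z\zeta_0=p_0+K\partial_z\theta_0+U\partial_zK[p_0,\eta_0],
$$
in (4.8), and in the definition of $\mathcal T_2$. Each product contains a factor that is summable over the slabs. In view of (3.4), we get
$$
\|Z_0\|_\circ+[Z_0]_\infty\lesssim\varepsilon.
$$

**Step 2: Global existence.** Map $Z$ to the solution of (3.3) with data $Z_0$ and sources $(f,g)(Z)$. By Propositions 3.1(i) and 4.1, this map is a contraction on a ball of radius $C\varepsilon$ in $X_\infty$ if $\varepsilon_0$ is small. Its fixed point gives a solution of (HVBK). Uniqueness of the reconstruction at time zero shows that it has the prescribed data.

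Since $s=\tau/|\tau|$, $(s\cdot\nabla_\Phi)s=s_z/|\tau|$ and $s\times v_{ns}=s\times w$, the bounds (4.6) show that the solution is strong and satisfies (1.2).

**Step 3: Uniqueness.** Consider another strong solution on a finite interval $[0,T]$ with the same data. The horizontal field $v_{L,h}-v_{L,3}s_h/s_3$ depends on $\operatorname{curl}s$ only through $(s\cdot\nabla)s$, so it belongs to $L^2_tH^m$. By the chain rule and Grönwall's lemma, its flow composed with $\Phi_0$ defines a displacement $\eta'$ with $\eta'-\eta_0\in H^1_tH^m$. Relations (4.1) and (4.3) hold for $\eta'$.

They show that $p'=s_h/s_3\in C_tH^m$, that $p'_z\in L^2_tH^m$, that $J'-1\in C_tH^{m-1}$, and that $\bar\eta'\in C_tH^m$. The boundedness of $Q$ and $\mathcal T_2$ required no smallness. Using also (4.8) and (4.11), we find that
$$
Z'=\big(\eta'+Q(\eta'),\,(I-\mathcal T_2)v'\big)\in X_T,
$$
where $\mathcal T_2$ is built from $\eta'$.

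Suppose that the two solutions agree on $[0,t_0]$, with $0\le t_0<T$. The $\mathsf H$ norm of $\eta'$ on $[0,t]$ and the $X_t$ norm of $Z'$ are continuous in $t$. They are therefore still small for $t$ slightly larger than $t_0$. On that interval the reconstruction from $Z'$ returns the second solution, so $Z'$ is a small fixed point of the same contraction. Hence $Z'=Z$ beyond $t_0$, and the solutions agree on $[0,T]$.

**Step 4: Optimality of the rate.** Let $\eta_\infty(a)=\eta_0(a,+\infty)$, and assume that $\kappa=\|\eta_\infty\|_{L^2(\mathbb T^2)}>0$. The mean of $\eta_\infty$ is zero by (4.1). Lemma 2.2 gives
$$
\|\eta^{\ne}(t)-\eta_0^{\ne}\|_{L^2}\lesssim\varepsilon\langle t\rangle^{1/4}.
$$
Take $\Lambda=\Lambda_0\langle t\rangle^{1/2}$, with $\Lambda_0$ large and independent of $t$. The averages of $\eta^{\ne}(t)$ over $z\in[\Lambda,2\Lambda]$ and $z\in[-2\Lambda,-\Lambda]$ are then within $\kappa/4$ of $\eta_\infty$ and of $0$, respectively, in $L^2(\mathbb T^2)$. Consequently,
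$$
\kappa/2\le(4\Lambda)^{1/2}\|p(t)\|_{L^2}.
$$
Since $\omega_h=p/J$, this proves (1.3). ∎

## 5. Nonlinear instability above the threshold

We now prove Theorem 1.2. Growing modes are found by the classical Kelvin–Tait–Chetaev argument for an indefinite energy. The passage to the nonlinear problem follows the usual bootstrap scheme [9, 7].

### 5.1. A growing wave packet

By (3.6),
$$
\det L=\xi_3^2\big((1+\xi_3^2)(1+|\xi|^{-2})-U^2\big).
$$
If $|U|>1$, this is negative when $|\xi_h|$ is large and $\xi_3\ne0$ is small. At such a frequency $E$ takes negative values. The form $D$ in (3.8) is positive definite, because $L$ is invertible. A free solution with $E(0)<0$ therefore satisfies $(-E)'=2D\ge c(-E)$, and grows exponentially. Hence
$$
\sigma:=\sup_{\xi_3\ne0}\ \max\operatorname{Re}\operatorname{spec}\mathbb A(\xi)>0,
$$
and $\sigma<\infty$ by (3.5).

Let $M$ be the time-one map of the free linear system. By (3.5), its symbols are uniformly bounded $4\times4$ matrices in the norms $|\cdot|_\xi$. Their spectral radii are at most $e^\sigma$. Unitary triangularization bounds their $n$-th powers by $C(1+n)^3e^{\sigma n}$. Summing the second bound in (3.5) over unit time intervals, we obtain
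$$
\|M^nZ\|_\circ\lesssim e^{5\sigma n/4}\|Z\|_\circ.\tag{5.1}
$$

Choose $\xi^0$, with $\xi_3^0\ne0$, at which an eigenvalue has real part greater than $3\sigma/4$. Surround that eigenvalue by a small circle in $\{\operatorname{Re}\lambda>3\sigma/4\}$. The associated Riesz projection is smooth for $\xi_h=\xi_h^0$ and $\xi_3$ near $\xi_3^0$. On its range, the contour formula gives $\|e^{-t\mathbb A(\xi)}\|\lesssim e^{-3\sigma t/4}$ for $t\ge0$.

Take a nonzero smooth section of this range with small support, and add its complex conjugate at $-\xi$. This defines a real Schwartz pair $Z^*=(\zeta^*,V^*)$. The numbers $a_n=\|M^nZ^*\|_\circ$ satisfy
$$
a_k\lesssim e^{-3\sigma(n-k)/4}a_n\qquad(0\le k\le n).\tag{5.2}
$$
Here we used that the spectrum is compact and avoids $\xi_3=0$, so that on these wave packets
$$
\|Z\|_\circ\sim\|Z\|_{L^2}\sim\|(\mathcal U\zeta,V)\|_{L^2}.\tag{5.3}
$$

### 5.2. Proof of Theorem 1.2

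Set $(u^*,v^*)=(\mathcal U\zeta^*,V^*)$, and construct $Z_0$ from $\varepsilon(u^*,v^*)$ as in Section 4.3. Since $\operatorname{curl}u^*=(\zeta_z^*,-\operatorname{div}\zeta^*)$, equation (4.13) gives
$$
\partial_z\eta_0=\varepsilon\zeta_z^*+O(\varepsilon^2),\qquad J_0-1=\varepsilon\operatorname{div}\zeta^*+O(\varepsilon^2)\quad\text{in }\ell^1C^m.
$$
Also $\bar\eta_0=\varepsilon\bar\zeta^*$. By (3.4) and (4.8), $\|Z_0-\varepsilon Z^*\|_\circ\lesssim\varepsilon^2$.

By Propositions 3.1(ii) and 4.1, a solution with $\|Z(n)\|_\circ$ small extends to $[n,n+1]$, and
$$
\|Z(n+1)-MZ(n)\|_\circ\lesssim\|Z(n)\|_\circ^2.
$$
These pieces form a strong solution of (HVBK). It is unique by Step 3 of Section 4.3, applied on successive unit intervals.

Fix a small $\delta>0$, and let $n_\varepsilon$ be the first integer with $\varepsilon a_{n_\varepsilon}\ge\delta$. By (5.2), $n_\varepsilon\lesssim|\log\varepsilon|$. Since $M$ is bounded, $\varepsilon a_n\le C\delta$ for $n\le n_\varepsilon$.

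Let $n\le n_\varepsilon$, and suppose that $\|Z(k)\|_\circ\le2\varepsilon a_k$ for $k<n$. Then (5.1) and (5.2) give
$$
\|Z(n)-\varepsilon M^nZ^*\|_\circ\lesssim\varepsilon^2e^{5\sigma n/4}+\varepsilon^2\sum_{k<n}e^{5\sigma(n-k)/4}a_k^2\lesssim(\varepsilon a_n)^2.
$$
For $\delta$ small, independently of $\varepsilon$, this closes the induction up to $n_\varepsilon$. Finally, (4.6) and (5.3) yield
$$
\|(u,v)(n_\varepsilon)\|_{L^2}\ge c\delta-C\delta^2\ge c\delta/2.
$$
Taking $T_\varepsilon=n_\varepsilon$ and $\delta_0=c\delta/2$ completes the proof. ∎
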